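\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\IL}{\mathopen]0,L\mathclose[}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Rigidity of causal mappings: classification and stability of the causal structures of spatially closed generalized Robertson--Walker spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

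\begin{abstract}
\noindent Two spacetimes are \emph{isocausal} if each admits a diffeomorphism onto the other which sends future causal vectors to future causal vectors. Garc\'{\i}a-Parrado and S\'anchez (\emph{Class. Quantum Grav.} {\bf 22} 4589) sorted the generalized Robertson--Walker spacetimes with spherical slices into four types. Three of them are single, stable causal structures. The fourth, that of finite conformal lifetime $L$, contains the unstable de Sitter spacetime and was left unclassified. We determine it completely, in every dimension and for every closed fibre $(S,h)$: (i) the ratio $L/\operatorname{diam}S$ cannot decrease under a causal mapping; (ii) every causal mapping of such a spacetime onto itself is conformal, so any spacetime isocausal to it is conformal to it; (iii) two of them are isocausal if and only if their rescaled fibres $(S,L^{-2}h)$ are isometric; (iv) the causal structure of a spatially closed generalized Robertson--Walker spacetime is stable if and only if $L=\infty$.
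\end{abstract}

\section{Introduction}

A conformal diffeomorphism identifies the light cones of two spacetimes. A \emph{causal mapping}, in the sense of Garc\'{\i}a-Parrado and Senovilla \cite{CAUSAL}, is only required to place the cones of the first inside those of the second. Spacetimes with causal mappings in both directions are called \emph{isocausal}, and the equivalence classes are called \emph{causal structures}. Since the two mappings need not be mutually inverse, this relation looks much weaker than conformal equivalence. Locally it is indeed vacuous in each dimension. The question is how much geometry it retains globally.

Garc\'{\i}a-Parrado and S\'anchez \cite{GS} studied this question for the generalized Robertson--Walker (GRW) spacetimes with compact slices. According to \cite[theorem 5.2]{GS}, those with spherical slices fall into four types, as the conformal time ranges over the whole line, one of the two half-lines or a bounded interval. Each of the first three types is a single causal structure, stable under perturbations of the metric. Within the fourth type, they distinguished the lifetime $L=\pi$ over the unit sphere from the other values \cite[remark 5.4]{GS}, and deduced that de Sitter spacetime is unstable \cite[theorem 5.3]{GS}; see also \cite[theorem 4.5]{MS}. Later work on isocausality has dealt with causal boundaries \cite{FHS1,FHS2} and with Misner-type spacetimes \cite{RIEGER}. To our knowledge it has remained open whether two general lifetimes can be distinguished, whether the causal structure depends on the metric of the fibre, and whether the instability of de Sitter spacetime is exceptional.

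The present paper answers these three questions. When the conformal lifetime is finite, the causal structure turns out to be exactly the conformal structure. No assumption is made on the dimension, topology or curvature of the closed fibre.

\smallskip

The paper is arranged as follows. In section \ref{s2} we extend a causal mapping by reflections in the initial and final slices. This gives a sharp obstruction to causal mappings (theorem \ref{t-ratio}) and shows that certain light rays are always preserved. In section \ref{s3} we prove that a causal self-mapping is conformal as soon as it is recurrent, in a suitable sense, over some compact subset of the fibre (theorem \ref{t-crit}). The model for this step is the theorem of Freudenthal and Hurewicz \cite{FH} that a non-expanding surjection of a compact metric space is an isometry. In section \ref{s4} we show that such a subset always exists for some power of the mapping (theorem \ref{t-exist}). There we borrow the maximal rank argument of control theory \cite{SUSSMANN,JS}, and use Denjoy's theorem and a theorem of San Martin and Tonelli \cite{SMT}. Section \ref{s5} contains the main results: rigidity (theorem \ref{t-rigid}), classification (theorem \ref{t-class}) and stability (theorem \ref{t-stab}).

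\section{Essentials of causal mappings between slabs}\label{s2}

\subsection{Basic framework}

Spacetimes are connected, time-oriented and of signature $(+,-,\dots,-)$. Metrics and diffeomorphisms are $C^\infty$ unless otherwise stated.

\begin{definition}[\cite{CAUSAL}]
A diffeomorphism $\Phi:V\to V'$ is a \emph{causal mapping} if $d\Phi$ sends future-directed causal vectors to future-directed causal vectors. We write $V\prec V'$ if one exists, and $V\sim V'$ if $V\prec V'$ and $V'\prec V$. The causal structure of $V$ is \emph{$C^r$-stable} if all the metrics in some Whitney $C^r$ neighbourhood of its metric give spacetimes isocausal to $V$.
\end{definition}

A causal mapping preserves timelike vectors and the relations $\leq$ and $\ll$. It pulls Cauchy hypersurfaces back to Cauchy hypersurfaces, and it is conformal if and only if its inverse is also causal \cite[propositions 2.1, 2.2]{GS}.

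Throughout, $(S,h)$ is a closed connected Riemannian manifold of positive dimension, with distance $d$ and diameter $\Delta$. A \emph{spatially closed GRW spacetime} is $I\times S$ with the metric $dt^2-f(t)^2h$, where $I$ is an open interval and $f>0$. The conformal time $\int dt/f$ makes it conformal to a product $(J\times S,\,g=dt^2-h)$. The length $L=\int_I dt/f$ of $J$ is its \emph{conformal lifetime}. When $L<\infty$ we may therefore work with the \emph{slab}
\[
V_L(S)=\IL\times S\subset M=\R\times S .
\]
In both $M$ and the slab, $(t,x)\leq(s,y)$ if and only if $s-t\geq d(x,y)$, and $\ll$ corresponds to the strict inequality. In particular, a diffeomorphism between slabs which preserves $\leq$ is a causal mapping. We measure distances in $M$ by $|t-s|+d(x,y)$, and put
\[
T_s(t,x)=(t+s,x),\qquad R(t,x)=(-t,x).
\]
The lines $\R\times\{x\}$ are called \emph{vertical}. The spaces $T_{(t,x)}M$ are all identified with $\R\partial_t\oplus T_xS$.

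\begin{remark}\label{r-vert}
A conformal map between products which preserves the vertical direction also preserves the slices, and conversely. It then has the form $(t,x)\mapsto(a(t),\chi(x))$, and its dilation factor is constant, since it depends only on $t$ and also only on $x$. If $a$ is an increasing bijection of $\IL$, then $a=\id$ and $\chi$ is a local isometry.
\end{remark}

\subsection{Extension by reflections and a sharp obstruction}

\begin{lemma}\label{l-unfold}
A causal mapping $\Phi:V_L(S)\to V_{L'}(S')$ extends to a continuous surjection $\Phi=(\tau,\phi):\R\times S\to\R\times S'$ which preserves $\leq$ and $\ll$ and satisfies
\[
\Phi R=R\Phi,\qquad \Phi T_{2L}=T_{2L'}\Phi,\qquad |\tau/L'-t/L|\leq1 .
\]
\end{lemma}

\begin{proof}
The function $\tau(\cdot,x)$ is increasing. As $\Phi$ is proper and $S'$ is compact, its limits at $0$ and $L$ are $0$ and $L'$. Since $d'(\phi(t,x),\phi(s,x))\leq|\tau(t,x)-\tau(s,x)|$, we can define $\Phi$ on $[0,L]\times S$ by limits along vertical lines. The points near $(L,x)$ lie in $I^+(L-\eps,x)$, so their images lie in $J^+(\Phi(L-\eps,x))\cap\{t\leq L'\}$. The diameter of this set tends to $0$ with $\eps$. Thus $\Phi$ is continuous at $t=L$, and likewise at $t=0$. Its image is compact and dense, so it equals $[0,L']\times S'$.

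The two commutation rules now define $\Phi$ on $\R\times S$, and it is a causal mapping on each open slab $jL<t<(j+1)L$. To see that $\leq$ and $\ll$ are preserved, cut a causal or timelike curve at the slices $t\in L\Z$.
\end{proof}

The extension is proper, but a priori it is neither smooth nor injective on the slices $t\in L\Z$.

\begin{theorem}\label{t-ratio}
If $V_L(S)\prec V_{L'}(S')$, then $L/\operatorname{diam}S\leq L'/\operatorname{diam}S'$. In particular, $V_L(S)\prec V_{L'}(S)$ if and only if $L\leq L'$.
\end{theorem}

\begin{proof}
Let $x_0,x_1,\dots$ alternate between two points of $S'$ at distance $\Delta'=\operatorname{diam}S'$, and choose $p_j$ with $\Phi(p_j)=(j\Delta',x_j)$. Consecutive images are not chronologically related. Hence $p_j\not\ll p_{j+1}$, and so $t(p_{j+1})-t(p_j)\leq\Delta$. This gives $j\Delta'/L'-2\leq j\Delta/L$ for all $j$, which proves the inequality. If $L\leq L'$ and $S=S'$, then $(t,x)\mapsto(L't/L,x)$ is a causal mapping.
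\end{proof}

\subsection{Diametral pairs}

From here to the end of section \ref{s4}, $\Phi$ is a causal mapping of $V_L(S)$ onto itself, extended to $M$. It restricts to a diffeomorphism of $M^\circ=(\R\setminus L\Z)\times S$, whose inverse we call $\psi$. For $t\notin L\Z$, let $\sigma_t(x)\in S$ be the spatial component of $\psi(t,x)$. Each $\sigma_t$ is a diffeomorphism of $S$, because $\psi(\{t\}\times S)$ is spacelike and meets every vertical line once. Moreover $\sigma_{-t}=\sigma_t=\sigma_{t+2L}$.

A pair $(x,y)$ with $d(x,y)=\Delta$ is called \emph{diametral}, and so are its two points. Let $\Xi(x,y)\subset T_xS$ be the set of initial unit vectors of the minimizing geodesics from $x$ to $y$. Since $x$ maximizes $d(\cdot,y)$, Berger's lemma \cite[chapter 6]{CE} says that $\Xi(x,y)$ lies in no open half-space. Hence the closed convex cone $\Gamma(x,y)$ generated by $\partial_t+\Xi(x,y)$ contains $\partial_t$.

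\begin{lemma}\label{l-diam}
Let $(x,y)$ be diametral, $t\notin L\Z$ and $\psi(t,x)=(t',x')$. There is a diametral pair $(x',y')$ with $\Phi(t'+\Delta,y')=(t+\Delta,y)$. Every lightlike geodesic from $(t',x')$ to $(t'+\Delta,y')$ is mapped onto one from $(t,x)$ to $(t+\Delta,y)$. In particular $d\Phi(\Gamma(x',y'))\subset\Gamma(x,y)$.
\end{lemma}

\begin{proof}
Write the time component of $\psi(t,x)$ as $t+e_x(t)$. The function $e_x$ is bounded, odd and $2L$-periodic, so it has mean zero. If also $t+\Delta\notin L\Z$, then $\psi(t,x)\not\ll\psi(t+\Delta,y)$, that is,
\[
e_y(t+\Delta)-e_x(t)\leq d(\sigma_t(x),\sigma_{t+\Delta}(y))-\Delta\leq0 .
\]
The left side has mean zero, so both inequalities are equalities. This proves the first claim for such $t$, and the remaining values follow by taking limits. Finally, every causal curve from $(t,x)$ to $(t+\Delta,y)$ is the lightlike lift of a minimizing geodesic.
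\end{proof}

\section{A criterion for conformality}\label{s3}

\subsection{Recurrent sets}

A \emph{word} is a finite composition of copies of $\Phi$ and of translations $T_s$, $s\in\R$. Words are proper continuous surjections of $M$ which preserve $\leq$ and commute with $T_{2L}$. If $W$ is a word, so is $RWR$.

\begin{definition}
A non-empty compact set $F\subset S$ is \emph{recurrent} for $\Phi$ if $\Phi$ maps $N=\R\times F$ homeomorphically onto itself, and there is a word $\Psi$, containing $\Phi$ at least once, whose iterates are equicontinuous on $N$.
\end{definition}

Fix a recurrent set. We call a word \emph{$\eps$-trivial} if it moves every point of $N$ by at most $\eps$. In this section $W^{-1}$ always denotes the inverse of $W|_N$.

\begin{lemma}\label{l-group}
For every word $W$ and every $\eps>0$ there is a word $U$ such that $UW$ and $WU$ are $\eps$-trivial.
\end{lemma}

\begin{proof}
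The homeomorphisms of $N$ commuting with $T_{2L}$ form a topological group under uniform convergence. Let $\mathcal W$ be the closure in it of the restrictions of words. We must show that the monoid $\mathcal W$ contains $\Phi^{-1}$. Choose integers $l_j$ so that the words $\Psi_j=T_{2Ll_j}\Psi^j$ keep a given point in a bounded set. By monotonicity they keep every point in a bounded set. By the Arzel\`a--Ascoli theorem there are $i<j$ with $\Psi_j\Psi_i^{-1}=T_{2L(l_j-l_i)}\Psi^{j-i}$ arbitrarily close to the identity of $N$. Hence $\Psi^{-1}\in\mathcal W$. Writing $\Psi=U\Phi U'$, we get $\Phi^{-1}=U'\Psi^{-1}U\in\mathcal W$.
\end{proof}

Call $q\in M$ \emph{tame} if, for all small $\eps$ and every $\eps$-trivial word $U$, there is $p\in M$ with
\begin{equation}\label{tame}
Up=q,\qquad |t(UT_sp)-t(T_sp)|\leq\eps\quad\text{for }|s|\leq\eps .
\end{equation}
The points of $N$ are tame.

\begin{lemma}\label{l-tame}
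If $q,q'$ are tame and $Wq\leq Wq'$ for some word $W$, then $q\leq q'$.
\end{lemma}

\begin{proof}
In \eqref{tame}, the points $UT_{-\eps}p\leq q\leq UT_\eps p$ have times within $3\eps$ of $t(q)$. Therefore $T_{-6\eps}q\leq UT_{-\eps}p$ and $UT_\eps p\leq T_{6\eps}q$.

By lemma \ref{l-group} there are $\eps$-trivial words $W_0=\id$ and $W_j=U_jWW_{j-1}$, $j\geq1$. Let $p_j,p_j'$ be the preimages of $q,q'$ under $W_j$ given by \eqref{tame}. They lie in a compact set, so for some $i<j$ we have $T_{-\eps}p_j\leq p_i$ and $p_i'\leq T_\eps p_j'$. As $W_j=UWW_i$ for some word $U$,
\[
T_{-6\eps}q\leq W_jp_i=UWq\leq UWq'=W_jp_i'\leq T_{6\eps}q' .
\]
Now let $\eps\to0$.
\end{proof}

\subsection{Propagation to the whole spacetime}

The next lemma produces tame points. It is here that the finite dimension of $S$ is used.

\begin{lemma}\label{l-sheet}
Let $\mathcal B\subset M$ be a non-empty set such that, for every word $U$ and every $p$ with $Up\in\mathcal B$:
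\begin{enumerate}
\item $p\in\mathcal B$;
\item $|t(Up)-t(p)|\leq\eps$ if $U$ is $\eps$-trivial.
\end{enumerate}
Then $\mathcal B$ contains a tame point.
\end{lemma}

\begin{proof}
By (i), $\mathcal B=\R\times E$ for some $E\subset S$. Let $l\geq0$ be the largest dimension of an embedded submanifold of $S$ contained in $E$. A \emph{sheet} in an open set $O\subset M$ will be an $(l+1)$-dimensional submanifold $X\subset O\cap\mathcal B$ which is closed in $O$ and everywhere tangent to $\partial_t$.

We claim that, given such an $X$, there is a sheet $X'$ in $O'=\{p:\Phi p\in O\}$ with $\Phi(X')=X$. The submanifold $X^\circ=\psi(X\cap M^\circ)$ lies in $\mathcal B$ and is closed in $O'\cap M^\circ$. It is tangent to $\partial_t$, for otherwise a piece of it would project onto an $(l+1)$-dimensional submanifold contained in $E$. Let $(t_0,x)\in O'$ with $t_0\in L\Z$. Near $\Phi(t_0,x)$ the set $X$ is invariant under the reflection in $t=t_0$, and $\Phi$ commutes with this reflection. So, in a small symmetric product neighbourhood of $(t_0,x)$, the set $X^\circ$ has the form $\{0<|t-t_0|<\eta\}\times D$, with the same relatively closed submanifold $D$ (possibly empty) on both sides. Hence the closure $X'$ of $X^\circ$ in $O'$ is a sheet, and $\Phi(X')=X$ because $\Phi$ is proper. By induction, the claim holds for every word in place of $\Phi$.

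Take a sheet $X$ in some $O$ and a point $q\in X$. Let $\eps$ be so small that $O$ contains the compact set
\[
\Omega=(J^+(q)\cup J^-(q))\cap\{|t-t(q)|\leq3\eps\}.
\]
Given an $\eps$-trivial word $U$, take a sheet $X'$ in $\{p:Up\in O\}$ with $U(X')=X$, and $p\in X'$ with $Up=q$. If $|s|\leq\eps$ and $T_sp\in X'$, then (ii) gives the inequality in \eqref{tame}, and so $UT_sp\in\Omega$. The set of such $s$ is therefore closed in $[-\eps,\eps]$. It is also open, since $X'$ is tangent to $\partial_t$. Thus it is the whole interval, and $q$ is tame.
\end{proof}

\begin{theorem}\label{t-crit}
If $\Phi$ has a recurrent set, then $\Phi$ is conformal.
\end{theorem}

\begin{proof}
For $p\in M$ let $C(p)=J^+(p)\cap N$, and let $\hat C(p)$ be the closure of the set of $q\in N$ such that $Wp\leq Wq$ for some word $W$. For every word $W$,
\begin{equation}\label{cuts}
C(p)\subset W^{-1}C(Wp)\subset W^{-1}\hat C(Wp)\subset\hat C(p).
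\end{equation}
The relation defining $\hat C$ is invariant under translations, and persists when $p$ moves to its past or $q$ to its future. It fails when $q\leq T_{-2L}p$, because words commute with $T_{2L}$. Hence
\[
\hat C(t,x)=\{(s,y)\in N:\ s\geq t+\hat d(x,y)\}
\]
for a finite function $\hat d\leq d$ on $S\times F$ which is $1$-Lipschitz in each variable. Fix a probability measure $\nu$ with support $F$, and let $\gamma(p)$ be the measure of $\hat C(p)\setminus C(p)$ for $ds\otimes\nu$. This is a continuous function of the spatial component of $p$. Suppose that its maximum $\gamma^*$ is positive, and put
\[
\mathcal B=\{q:\ \gamma(q)>0,\text{ and }W(C(p))=C(q)\text{ whenever }W\text{ is a word and }Wp=q\}.
\]

First, $\mathcal B$ contains every $q$ with $\gamma(q)=\gamma^*$. Otherwise $W(C(p))$ would be a proper closed subset of $C(q)$ for some $W$ and $p$ with $Wp=q$. Since $C(q)$ is the closure of its interior in $N$, the set $G=\hat C(q)\setminus W(C(p))$ would have measure greater than $\gamma^*$. Choose $U$ with $WU$ $\eps$-trivial, and $p'$ with $Up'=p$. By \eqref{cuts}, $(WU)^{-1}G\subset\hat C(p')\setminus C(p')$. The latter set is a band between two $1$-Lipschitz graphs, and $G$ lies within $\eps$ of it. So the measure of $G$ is at most $\gamma^*+2\eps$ for every $\eps$, a contradiction.

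Next, $\mathcal B$ satisfies the hypotheses of lemma \ref{l-sheet}. Let $Up=q\in\mathcal B$. Then $\gamma(p)>0$ by \eqref{cuts}. If $Wp'=p$, then $UW(C(p'))=C(q)=U(C(p))$, so $W(C(p'))=C(p)$. This is (i). It follows that $\mathcal B$ is a union of vertical lines, hence invariant under $R$. Conjugating by $R$, we see that $U$ also maps $J^-(p)\cap N$ onto $J^-(q)\cap N$. Now (ii) follows from
\begin{equation}\label{radar}
2t(p)=\min_{J^+(p)\cap N}t+\max_{J^-(p)\cap N}t .
\end{equation}

So some $q\in\mathcal B$ is tame. Lemma \ref{l-tame}, applied with $q'\in N$, gives $\hat C(q)=C(q)$, contrary to $\gamma(q)>0$. Therefore $\gamma\equiv0$, and the inclusions \eqref{cuts} are equalities for all $p$. The same holds for the past sets, by reflection. Then \eqref{radar} shows that an $\eps$-trivial word changes $t$ by at most $\eps$ on all of $M$, so every point is tame. By lemma \ref{l-tame}, $\Phi q\leq\Phi q'$ implies $q\leq q'$. Thus $\psi$ is a causal mapping of the slab, and $\Phi$ is conformal.
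\end{proof}

\section{Existence of recurrent sets}\label{s4}

We look for a recurrent set among the diametral points. It will be a point, a closed geodesic, a totally geodesic spherical submanifold, or a set over which $\Phi$ acts isometrically.

\subsection{An invariant plane field}

We begin with a fact of linear algebra. Suppose that a lightlike vector $w$ has lightlike image under $d\Phi$. Then $w$ minimizes $\Phi^*g$ on the light cone, so
\begin{equation}\label{lagr}
g(d\Phi\,w,d\Phi\,\cdot\,)=\mu\,g(w,\cdot\,)
\end{equation}
for some $\mu>0$. Independent lightlike vectors are not orthogonal, so by symmetry $\mu$ is the same for all such $w$ at a given point. Hence \eqref{lagr} holds for every $w$ in their span.

For a subspace $H\subset T_xS$ put $\hat H=\R\partial_t\oplus H$.

\begin{definition}
A non-empty family of $k$-dimensional subspaces $H\subset T_xS$, $k\geq0$, based at diametral points $x$, is \emph{admissible} if, for every member $H$ and every $t\notin L\Z$, the differential of $\psi$ at $(t,x)$ maps $\hat H$ conformally onto $\hat H'$ for some member $H'$. Necessarily $H'=d\sigma_t(H)$ and $\partial_t\sigma_t(x)\in H'$.
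\end{definition}

Admissible families exist. Indeed, if $H=\operatorname{span}\Xi(x,y)$, then $\hat H=\operatorname{span}\Gamma(x,y)$. By lemma \ref{l-diam} and \eqref{lagr}, those among these subspaces which have the least dimension form an admissible family. The closure of an admissible family is admissible, and a family admissible for $\Phi$ is admissible for its powers.

Let $k$ be the least dimension of a family which is admissible for some positive power of $\Phi$, and \emph{replace $\Phi$ by that power}. By Zorn's lemma there is a minimal closed admissible family of $k$-planes. Let $F$ be the compact set of its base points. For finite sequences $\theta=(t_1,\dots,t_j)$ in $\R\setminus L\Z$, put $\sigma_\theta=\sigma_{t_j}\circ\dots\circ\sigma_{t_1}$. Define vectors $Z_\theta(x)\in\R\partial_t\oplus T_xS$, smooth in $x\in S$, by
\[
Z_\emptyset=\partial_t,\qquad Z_{(t,\theta)}(x)=\big(d\psi|_{(t,x)}\big)^{-1}Z_\theta(\sigma_t(x)).
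\]

\begin{lemma}\label{l-span}
The family is a continuous plane field $H(x)$, $x\in F$. The vectors $Z_\theta(x)$ are timelike and span $\hat H(x)$. No proper non-empty closed subset of $F$ is mapped into itself by all the $\sigma_t$. Finally, $F$ contains a \emph{plaque}, that is, a connected embedded $k$-dimensional submanifold tangent to $H$.
\end{lemma}

\begin{proof}
For any member $H$ based at $x$, the $Z_\theta(x)$ are timelike vectors of $\hat H$. Their span has the form $\hat H_0(x)$, and $d\psi|_{(t,x)}\hat H_0(x)\supset\hat H_0(\sigma_t(x))$. So the spaces $H_0(x)$, $x\in F$, of least dimension form an admissible family. By the choice of $k$, we get $H=H_0(x)$. The family is thus a closed graph over $F$, which gives continuity. The third assertion is its minimality.

Consider the maps $\theta\mapsto\sigma_\theta(x)$, for $x\in F$ and all lengths of $\theta$. The images of their differentials lie in $H$. The images of maximal dimension form an admissible family, because appending one more parameter can neither lower nor raise their dimension. So the maximal rank is $k$, and the constant rank theorem yields a plaque.
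\end{proof}

If $D$ is a plaque, then $(t,x)\mapsto\sigma_t(x)$ has constant rank $k$ on $(\R\setminus L\Z)\times D$. So, locally, $\psi$ maps this product conformally onto an open subset of $\R\times D'$ for some plaque $D'$.

\begin{lemma}\label{l-geom}
Plaques are totally geodesic. If $k\geq2$, they have constant curvature.
\end{lemma}

\begin{proof}
Let $k\geq1$, $X=(\R\setminus L\Z)\times D$ and $g'=\psi^*g$. By \eqref{lagr}, $g'(w,\cdot)=\lambda g(w,\cdot)$ for $w\in TX$, with $\lambda>0$. In particular both metrics have the same normal vectors along $X$. Let $\zeta$ be a local $g$-lightlike field which is tangent to $X$ along $X$, and $\xi$ a field which is normal along $X$. The Koszul formula gives, on $X$,
\[
g'(\nabla'_\zeta\zeta,\xi)=-\tfrac12\,\xi\big(g'(\zeta,\zeta)\big)-g'([\zeta,\xi],\zeta),
\]
and similarly for $g$. We have $g'(\zeta,\zeta)\leq0$ with equality on $X$, so the first term on the right vanishes. Hence $g'(\nabla'_\zeta\zeta,\xi)=\lambda g(\nabla_\zeta\zeta,\xi)$. A quadratic form vanishing on the light cone is a multiple of the metric. Thus the shape operators of $X$ for $g$ and $g'$ differ by multiples of the identity.

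The shape operators of $\R\times D$ for $g$ do not depend on $t$, and they annihilate $\partial_t$. By induction on the length of $\theta$, every $Z_\theta(x)$ is an eigenvector of them. Its eigenvalue is $0$, because it is not orthogonal to $\partial_t$. By lemma \ref{l-span} the shape operators vanish.

For $k\geq2$, let $\mathcal C$ be the Weyl tensor of $\R\times D$ at a point over $x$, or the Cotton tensor if $k=2$. It is preserved by the orthogonal reflection along $\partial_t$. By conformal invariance, it is also preserved by the reflection along each $Z_\theta(x)$. If $Z_\theta(x)$ is not vertical, the product of these two reflections is the exponential of a non-zero multiple of $\partial_t\wedge Z_\theta(x)$. This generator acts on tensors diagonalizably with real eigenvalues, so it annihilates $\mathcal C$. Such generators span $\partial_t\wedge H(x)$, which generates $\mathfrak{so}(1,k)$. An $\mathfrak{so}(1,k)$-invariant Weyl or Cotton tensor is zero. So $\R\times D$ is conformally flat, which means that $D$ has constant curvature.
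\end{proof}

Being totally geodesic, two plaques through a point coincide near it. So the plaques are the charts of a manifold structure on their union. We call its connected components \emph{leaves}; for $k=0$ they are the points of $F$. All the $\sigma_t$ map a leaf $\Lambda$ into one and the same leaf $\Lambda'$.

\subsection{Normal form along the leaves}

Let $k\geq1$, let $\Lambda$ be a leaf with universal cover $\tilde\Lambda$, and let $Q$ be the simply connected space form with the same dimension and curvature ($Q=\R$ if $k=1$). A \emph{developing map} is a local isometry $\tilde\Lambda\to Q$.

\begin{lemma}\label{l-normal}
Given a developing map $\delta:\tilde\Lambda\to Q$ and a lift $\tilde\psi:\IL\times\tilde\Lambda\to\IL\times\tilde\Lambda'$ of $\psi$, there is a developing map $\delta':\tilde\Lambda'\to Q$ such that $(\id\times\delta')\circ\tilde\psi=P\circ(\id\times\delta)$. Here $P$ is a conformal diffeomorphism of $\R\times Q$, commuting with $R$ and $T_{2L}$, of one of the following kinds.
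\begin{enumerate}
\item $P$ is the identity.
\item $k=1$ and, in the coordinates $u=t-z$, $v=t+z$, we have $P(u,v)=(\beta(u),-\beta(-v))$, where $\beta-\id$ is $2L$-periodic with mean zero.
\item $k\geq2$ and, in suitable units, $Q=\SSS^k\subset\R^{k+1}$ and $L\in\pi\Z$. The map $P$ is a de Sitter boost: it acts on the rays through $(\cos t,\sin t,z)$ by a hyperbolic rotation of angle $s\neq0$ in the coordinates $\cos t$ and $\langle a,z\rangle$, for a unit vector $a$ called its axis.
\end{enumerate}
\end{lemma}

\begin{proof}
We use only that $\tilde\psi$ is conformal and that its time component increases from $0$ to $L$ along each vertical line.

If $k=1$, the developing maps identify the covers with intervals. Choosing the orientation of $\delta'$, we have $\tilde\psi=(\beta_1(u),\beta_2(v))$. The limits at $t=0$ and $t=L$ give $\beta_1(u)=-\beta_2(-u)$ and $\beta_1(u)=2L-\beta_2(2L-u)$, wherever both sides are defined. So $\beta_1(u)$ and $-\beta_2(-u)$ are restrictions of one diffeomorphism $\beta$ of $\R$ commuting with $u\mapsto u+2L$. A translation of $\delta'$ makes the mean of $\beta-\id$ zero.

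Let $k\geq2$. According as the curvature is $1$, $0$ or $-1$, the product $\R\times Q$ is conformally immersed in the quadric of null rays of $\R^{2,k+1}$, in suitable linear coordinates, by
\[
(\cos t,\sin t,z),\qquad(1,t,z,t^2-|z|^2),\qquad(\cosh t,\sinh t,z).
\]
Other curvatures are reduced to these by scaling. The slices span the hyperplanes on which the first two coordinates have a fixed ratio, and these belong to one pencil. The same applies to the model $Q'$ of $\Lambda'$. By Liouville's theorem \cite{KR}, a conformal map between connected open subsets of the quadric is induced by a unique element of $O(2,k+1)$. So one such element induces $\tilde\psi$. It carries the hyperplanes of the slices $t=0$ and $t=L$ to the corresponding ones for $Q'$.

If these two hyperplanes are distinct, it carries the pencil to the pencil, and remark \ref{r-vert} gives (i). Otherwise both curvatures $\kappa,\kappa'$ are positive, with $L\sqrt\kappa=j\pi$ and $L\sqrt{\kappa'}=j'\pi$ for integers $j,j'$. A vertical segment of length $L$ crosses the hyperplane $j-1$ times and its image crosses it $j'-1$ times, so $\kappa=\kappa'$. Normalize $\kappa=1$. The behaviour as $t\to0$ shows that our element fixes the coordinate $\sin t$ and is an orthochronous Lorentz transformation of the others. It is therefore a boost, possibly trivial, followed by an element of $O(k+1)$. We absorb the latter in $\delta'$.
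\end{proof}

Write $P_t(z)$ for the spatial component of $P(t,z)$. The key property of these maps is that the curve $t\mapsto P_t(z)$ passes through $z$ itself. In case (ii) its mean over $\IL$ is $z$. In case (iii), $P_t(z)$ is the normalization of
\[
z+\big((\cosh s-1)\langle a,z\rangle+\sinh s\,\cos t\big)a .
\]
So, for $z\neq\pm a$ and $0<t<\pi$, it moves with non-zero velocity along the meridian of axis $a$ through $z$. For every $z$,
\begin{equation}\label{tz}
P_{t(z)}(z)=z,\qquad\text{where}\quad t(z)=\arccos\big(-\langle a,z\rangle\tanh\tfrac s2\big)\in\mathopen]0,\pi\mathclose[ .
\end{equation}

\subsection{Compactness of the leaves}

\begin{proposition}\label{p-compact}
Every point of $F$ lies in a leaf, all the leaves are compact, and $\sigma_t(\Lambda)=\Lambda'$.
\end{proposition}

\begin{proof}
We may assume $k\geq1$. For $x$ in a leaf, let $\varrho(x)$ be the supremum of the radii of the compact closed balls of the leaf centred at $x$. Put $\varrho=0$ on the rest of $F$. By the Hopf--Rinow argument, $\varrho(x)\geq r$ if and only if all geodesics of the leaf issuing from $x$ are defined on $[0,r[$.

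The function $\varrho$ is upper semicontinuous on $F$. Indeed, let $x_i\to x$ with $\varrho(x_i)\geq r$, and let $\xi\in H(x)$ with $|\xi|<r$. Then $\exp_x\xi$ is a limit of points at which $\varrho$ is bounded away from $0$. The geodesic discs of a fixed small radius in their leaves converge to a plaque through $\exp_x\xi$, to which the geodesic $s\mapsto\exp_xs\xi$ is tangent. So $\varrho(x)\geq r$. Hence $\varrho$ attains a maximum $\varrho^*\in\mathopen]0,\infty]$.

\smallskip
\emph{Step 1: the models have no small invariant subspace.} Given a leaf $\Lambda_0$, put $\Lambda_{j+1}=\Lambda_j'$. Lemma \ref{l-normal} gives developing maps $\delta_j$ into one space $Q$, and model maps $P^{(j)}$. Let $\iota_0:B\to\tilde\Lambda_0$ be a section of $\delta_0$ over an open ball $B$, and let $z\in\bar B$. Along $\iota_0(B)$, the vectors $Z_\theta$ correspond to those built in the same way from $P^{(0)},P^{(1)},\dots$, which are continuous on $Q$. Passing to a limit in the compact set $F$ and using lemma \ref{l-span}, we see that the latter span $\R\partial_t\oplus T_zQ$. Thus no submanifold $Q_0\ni z$ of dimension less than $k$ has $\R\times Q_0$ invariant under all the $P^{(j)}$.

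For $k=1$ it follows that some curve $t\mapsto P^{(j)}_t(z)$ is non-constant. For $k\geq2$ it follows that $Q$ is a sphere, and that $z$ and the axes of the boosts $P^{(j)}$ span $\R^{k+1}$. In other words, the directions of the corresponding meridians span $T_zQ$.

\smallskip
\emph{Step 2: completeness.} Suppose $\varrho^*<\infty$, and let $\Lambda_0$ contain a maximum point of $\varrho$. The exponential maps give a section $\iota_0$ over a ball $B$ of radius $\min(\varrho^*,\operatorname{diam}Q)$. We construct sections $\iota_j:B\to\tilde\Lambda_j$ of $\delta_j$ for all $j$. Call $z\in\partial B$ \emph{good} for $\iota_j$ if $\iota_j$ has a limit in $\tilde\Lambda_j$ at $z$. The good points form an open subset of $\partial B$.

If $k=1$, then $\tilde\Lambda_j$ is an interval, and $\tilde\Lambda_{j+1}\supset\tilde\Lambda_j$ by the mean value property. So we let $\iota_j$ be the inclusion. If $P^{(j)}_t(z)$ is non-constant, it takes values on both sides of $z$. Then so does $P^{(j)}_t(w)$ for $w\in B$ near $z$, and $z$ is good for $\iota_{j+1}$.

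If $k\geq2$, let $\tilde\sigma_t$ be the spatial component of the lift of $\psi$, and put $\iota_{j+1}(w)=\tilde\sigma_{t(w)}(\iota_j(w))$. Here $t(w)$ is given by \eqref{tz}, or is any constant in $\IL$ if $P^{(j)}=\id$. This is a section, and good points remain good. Suppose that the meridian of $P^{(j)}$ through $z$ is transversal to $\partial B$; when $\partial B=\{z\}$, this just means that $z$ is not on the axis. Then the fibre of the submersion $(t,w)\mapsto P^{(j)}_t(w)$ through $(t(z),z)$ is a curve which enters $\IL\times B$. On the arc inside, $\tilde\sigma_t(\iota_j(w))$ is a constant point of $\tilde\Lambda_{j+1}$. This map has bounded derivative near $(t(z),z)$, so $\iota_{j+1}(w)$ tends to that point as $w\to z$. Again $z$ is good for $\iota_{j+1}$.

By step 1 and the compactness of $\partial B$, all of $\partial B$ is good for some $\iota_j$. If $\bar B\neq Q$, then $\varrho>\varrho^*$ at the centre of $\iota_j(B)$. If $\bar B=Q$, then $\tilde\Lambda_j$ is a sphere and $\varrho=\infty$ on $\Lambda_j$. Both are contradictions, so there is a complete leaf.

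The maps $\sigma_t:\Lambda\to\Lambda'$ are local diffeomorphisms which distort lengths by bounded factors. If $\Lambda$ is complete, they are therefore coverings and $\Lambda'$ is complete. So the closed set $\{\varrho=\infty\}$ is invariant, and it equals $F$ by lemma \ref{l-span}.

\smallskip
\emph{Step 3: compactness.} For $k\geq2$ the leaves are complete and have positive constant curvature, so they are compact. Let $k=1$, and consider the rapidity of $Z_\theta(x)$ relative to $\partial_t$ in the plane $\hat H(x)$. By lemma \ref{l-span} and compactness, there is $c>0$ such that every $x\in F$ has a $\theta$ with rapidity of absolute value at least $c$. Replacing $\theta$ by $-\theta$ changes the sign of the rapidity and leaves $\sigma_\theta$ unchanged. Rapidities add under concatenation, once $H$ is oriented compatibly along the orbit. So they are unbounded above and below.

Let $(x,y)$ be diametral. By lemma \ref{l-diam}, $\Gamma(x,y)$ contains every $Z_\theta(x)$. Hence it contains $\partial_t\pm e$, where $e$ is a unit vector of $H(x)$. A unit vector in the convex hull of $\Xi(x,y)$ belongs to $\Xi(x,y)$, so $\exp_x(\Delta e)=y=\exp_x(-\Delta e)$. This holds at all points of the leaf, which is therefore a closed geodesic.
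\end{proof}

\subsection{Construction of a recurrent set}

We need two published results.

\smallskip
\noindent(D) An increasing homeomorphism $\beta$ of $\R$ commuting with $u\mapsto u+2L$ has a translation number $\rho(\beta)$, which is continuous and monotone in $\beta$ and satisfies $|\beta(u)-u-\rho(\beta)|\leq2L$. If $\beta$ is $C^{1,1}$ with $\beta'>0$, and $\rho(\beta)/L$ is irrational, then the induced circle map is conjugate to a rotation, so the iterates of $\beta^{\pm1}$ are equicontinuous (Denjoy; see \cite[chapters 11, 12]{KH}).

\smallskip
\noindent(ST) Let $G$ be a connected non-compact simple Lie group with finite centre. A subsemigroup of $G$ with non-empty interior which acts transitively on the quotient of $G$ by a proper parabolic subgroup equals $G$ \cite{SMT}. We apply this to $G=SO_0(2,k+1)$, $k\geq2$, acting on the null lines of $\R^{2,k+1}$.

\begin{theorem}\label{t-exist}
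Some positive power of $\Phi$ has a recurrent set.
\end{theorem}

\begin{proof}
By proposition \ref{p-compact}, $\sigma_t(F)$ is independent of $t$. It is closed and invariant, so it equals $F$. Thus $\Lambda\mapsto\Lambda'$ is a bijection of the set of leaves, and $\Phi(\R\times\Lambda')=\R\times\Lambda$. Write $\Lambda^{(j)}$ for the iterates and $\Lambda_x$ for the leaf through $x$.

\smallskip
\emph{Case A: no leaf is periodic.} Given leaves $\Lambda_1,\Lambda_2$, let $x_i\in\Lambda_i'$ realize the distance $e$ between $\Lambda_1'$ and $\Lambda_2'$. Then
\begin{equation}\label{close}
\tau(t+e,x_2)-\tau(t,x_1)\geq d\big(\phi(t,x_1),\phi(t+e,x_2)\big)\geq d(\Lambda_1,\Lambda_2).
\end{equation}
The left side has mean $e$, because $\tau-t$ is odd and periodic in $t$. So $d(\Lambda_1',\Lambda_2')\geq d(\Lambda_1,\Lambda_2)$. The function $x\mapsto d(\Lambda_x,\Lambda_x^{(j)})$ is upper semicontinuous, as $\Lambda_x=\exp_xH(x)$. Its maximum set is closed and invariant, so the function is a constant $e_j$. We have $e_j>0$ for $j\geq1$. Since $e_{j-i}=d(\Lambda^{(i)},\Lambda^{(j)})$ and $S$ is compact, $\inf_je_j=0$.

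Let $F_j=\{x\in F:d(x,\Lambda_x^{(j)})=e_j\}$, a non-empty set. Take $x_1\in F_j$ and a nearest point $x_2\in\Lambda_{x_1}^{(j)}$. Now \eqref{close} consists of equalities for all $t$, also with $x_1$ and $x_2$ interchanged. Therefore $\phi(t,x_1)\in F_j$ and $\tau(t+2e_j,x_1)=\tau(t,x_1)+2e_j$. Moreover, $\phi(t,x_1)$ and $\phi(t+2e_j,x_1)$ are both points of their leaf nearest to $\phi(t+e_j,x_2)$, and they are joined by a geodesic of that leaf of length at most $2e_j$. For small $e_j$ they coincide, by the strict convexity of the squared distance on small balls. Hence, for all $t$,
\[
|\tau(t,x_1)-t|\leq2e_j,\qquad d\big(\phi(t,x_1),\phi(0,x_1)\big)\leq2e_j .
\]
Let $F_\infty$ be a Hausdorff limit of sets $\bar F_j$ with $e_j\to0$. Over $F_\infty$ we have $\Phi=\id\times\chi$, with $\chi:F_\infty\to F_\infty$ non-expanding. On $\bigcap_j\chi^j(F_\infty)$ the map $\chi$ is onto, hence an isometry \cite{FH}. This set is recurrent.

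\smallskip
\emph{Case B: some leaf $\Lambda$ is periodic.} Replace $\Phi$ by a power, so that $\Lambda'=\Lambda$. If $k\geq1$, lemma \ref{l-normal} shows that $\psi$ lifts to a map $A=KP$ of $\R\times Q$, where $K$ is an isometry of $Q$. Squaring if necessary, we may assume that $K$ preserves the orientation. For every $k\geq 0$, $\Phi$ is a homeomorphism of $\R\times\Lambda$. By the choice of $k$, there is still no admissible family of smaller dimension. We show that $\Lambda$ is recurrent.

\smallskip
\emph{B1: $k=0$.} Here $\Lambda=\{x_0\}$ and $\Phi(t,x_0)=(\beta(t),x_0)$, where $\beta$ is smooth with $\beta'>0$ outside $L\Z$. For small $\eps$, $|t|<\eps/2$ and $d(x_0,z)=\eps$, put
\[
b(t,z)=\tau(t+\eps,z)-d\big(x_0,\phi(t+\eps,z)\big).
\]
The point $\phi(t+\eps,z)$ is close to $x_0$ and different from it, so $b$ is smooth. Also $\partial_tb>0$, since $d\Phi\,\partial_t$ is future-directed timelike. Causality gives $b(t,z)\geq\beta(t)$. For $t\neq0$, lemma \ref{l-diam} gives equality for some $z$. So $\beta=\min_zb(\cdot,z)$, and $\beta$ is semiconcave near $0$. Being odd, it is also semiconvex. Hence it is $C^{1,1}$, and its derivative equals $\partial_tb>0$ at a minimizing $z$. The same holds near every point of $L\Z$. By (D), $T_s\Phi$ has equicontinuous iterates on $\R\times\Lambda$ for a suitable $s$.

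\smallskip
\emph{B2: $k=1$.} For $s\in\R^j$, the map $A_s=T_{s_j}A\cdots T_{s_1}A$ acts separately on $u$ and on $v$, by smooth diffeomorphisms with translation numbers $\rho_1(s)$ and $\rho_2(s)$. If $\rho_1(s)/L$ and $\rho_2(s)/L$ are both irrational for some $j$ and $s$, then $A_s^{-1}$ gives the required word, by (D). Suppose that this never happens.

Fix $r$ with $r/L$ irrational. The set $\{\rho_1=r\}$ is connected, since it projects properly onto the space of $(s_1,\dots,s_{j-1})$ with intervals as fibres. So $\rho_2$ is constant on it. Both $\rho_i$ are monotone in $s_j$ and increase by $2L$ when $s_j$ does. Thus $\rho_2-\rho_1$ stays within $2L$ of a constant on $\R^j$. Consequently the set $I_j\subset\R$ of spatial coordinates of the points $A_s(t,0)$, for $t\in\R$ and $s\in\R^j$, has diameter at most $6L$.

Now $K$ is a translation by some $c$. The function $\omega(z)=\max_tP_t(z)-z\geq0$ is continuous on $\Lambda$, and it vanishes only where $P_t(z)$ is constant in $t$. With $z_j=\sup I_j$, we have
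\[
z_{j+1}\geq z_j+c+\omega(z_j),\qquad\inf I_{j+1}\leq\inf I_j+c .
\]
Hence $\omega(z_j)\to0$ and $z_{j+1}-z_j\to c$. The accumulation points of the $z_j$ in $\Lambda$ form an invariant set over which $\psi$ preserves vertical lines. This is an admissible family of dimension $0$, a contradiction.

\smallskip
\emph{B3: $k\geq2$.} Here $P$ is a boost of axis $a$, and the vectors $K^ja$ span $\R^{k+1}$. Otherwise the zero subspaces, or the tangent spaces of an invariant subsphere, would form an admissible family of smaller dimension. Regard $A$ and the $T_s$ as elements of $G=SO_0(2,k+1)$, acting on $\SSS^1\times\SSS^k$. Let $\mathcal S$ be the semigroup of their products which contain $A$ at least once.

First, $\mathcal S$ has non-empty interior. Let $\mathsf t$ be the generator of the $T_s$, and $\mathfrak n$ the span of the vectors $\Ad(U^{-1})\mathsf t$, $U\in\mathcal S\cup\{1\}$. This space is invariant under the group generated by $A$ and the $T_s$. That group contains the one-parameter subgroups of the spanning vectors, so $\mathfrak n$ is a subalgebra. It contains $\mathsf t$ and $\Ad(P^{-1})\mathsf t$, which generate the algebra $\mathfrak{so}(2,1)$ of $\R^2\oplus\R a$. So $\mathfrak n$ is normalized by $P$, and hence by $K$. It then contains the algebras of all the spaces $\R^2\oplus\R K^ja$, and equals $\mathfrak{so}(2,k+1)$. The left-translated image of the differential of $s\mapsto T_{s_j}A\cdots T_{s_1}A$ is spanned by the vectors $\Ad(W_i^{-1})\mathsf t$, where $W_i=T_{s_i}A\cdots T_{s_1}A$. If this image is a proper subspace, it misses some $\Ad((UW_j)^{-1})\mathsf t$, and prolonging the product by $U$ raises the rank. So one of these maps is a submersion at some point.

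Second, $\mathcal S$ is transitive. The closure of an orbit is $\SSS^1\times E$, where $KP_t(E)\subset E$ for all $t$. By \eqref{tz}, $K(E)\subset E$, so $K(E)=E$ and $P_t(E)\subset E$. Thus $E$ is invariant under the gradient flow of $\langle a,\cdot\rangle$, and so under those of all the $\langle K^ja,\cdot\rangle$. These gradients span every tangent space, so $E$ is open and $E=\SSS^k$. Every orbit $\mathcal Sp$ is therefore dense. It meets every set $\mathcal S^{-1}q$, since the latter has interior points.

By (ST), $\mathcal S$ contains the identity. So some word containing $\Phi$ acts on $\R\times\Lambda$ as a time translation, and $\Lambda$ is recurrent.
\end{proof}

\section{Causal structures of spatially closed GRW spacetimes}\label{s5}

\subsection{Rigidity}

\begin{theorem}\label{t-rigid}
Let $V$ be a spatially closed GRW spacetime of finite conformal lifetime.
\begin{enumerate}
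\item Every causal mapping of $V$ onto itself is conformal.
\item If $V'$ is any spacetime isocausal to $V$, then every causal mapping $V\to V'$ is conformal. Thus the causal structure of $V$ consists exactly of the spacetimes conformal to $V$ by a diffeomorphism preserving the time-orientation.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By theorems \ref{t-exist} and \ref{t-crit}, some power $\Phi^j$ is conformal. Then $\Phi^{-1}=\Phi^{j-1}\circ\Phi^{-j}$ is causal, so $\Phi$ is conformal.

(ii) Let $\Phi:V\to V'$ and $\Phi':V'\to V$ be causal mappings. By (i), $\Phi'\circ\Phi$ is conformal. Hence $\Phi^{-1}=(\Phi'\circ\Phi)^{-1}\circ\Phi'$ is causal.
\end{proof}

In the terminology of \cite{SYMM}, $V$ has no proper causal symmetries. It remains to decide when two slabs are conformal. We use Obata's theorem \cite{OBATA}: a closed Riemannian manifold of dimension at least two which carries a non-zero function with $\operatorname{Hess}\alpha=-c\,\alpha h$, $c>0$, is a round sphere.

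\begin{proposition}\label{p-conf}
Let $m=\dim S\geq2$, and assume that $S$ is not a round sphere. Then every conformal causal mapping $\Phi:V_L(S)\to V_L(S')$ has the form $\id\times\chi$, with $\chi$ an isometry.
\end{proposition}

\begin{proof}
A conformal Killing field $\alpha\partial_t+Y$ of $V_L(S)$, with $Y$ tangent to the slices, satisfies
\[
\partial_tY=\nabla\alpha,\qquad\mathcal L_Yh=2(\partial_t\alpha)h,\qquad\text{and hence}\qquad\operatorname{Hess}\alpha=(\partial_t^2\alpha)h,
\]
where the gradient and the Hessian are those of $S$. The functions $\alpha$ arising in this way form a finite-dimensional space, invariant under $\partial_t$. On it $m\,\partial_t^2$ coincides with the Laplacian of $S$, so it is diagonalizable with non-positive eigenvalues. Obata's theorem excludes negative ones, so $\nabla\alpha=0$. Integrating $\operatorname{div}Y=m\,\partial_t\alpha$ over $S$ shows that $\alpha$ is constant. Then $Y$ is a Killing field independent of $t$.

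Apply this to $\Phi^*\partial_t$. The preimage of a slice is a graph $t=w(x)$ orthogonal to this field, so $Y=\alpha\nabla w$. Then $w$ is harmonic, hence constant, and $Y=0$. Remark \ref{r-vert} concludes the proof.
\end{proof}

\subsection{Classification and stability}

The conformal time interval of a GRW spacetime is of one of four \emph{types}: the whole line, bounded only below, bounded only above, or bounded. The assertions below on the first three types are essentially those of \cite{GS}, and are included to give complete statements.

\begin{theorem}\label{t-class}
Two spatially closed GRW spacetimes, with fibres $(S,h)$, $(S',h')$ and conformal lifetimes $L$, $L'$, are isocausal if and only if one of the following holds:
\begin{enumerate}
\item $L=L'=\infty$, their conformal time intervals are of the same type, and $S$ is diffeomorphic to $S'$;
\item $L,L'<\infty$, and $(S,L^{-2}h)$ is isometric to $(S',L'^{-2}h')$.
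\end{enumerate}
\end{theorem}

\begin{proof}
In case (ii) the spacetimes are conformal. In case (i), identify the fibres and place the finite end of the intervals, if any, at $0$. For large $c$, the map $(t,x)\mapsto(ct,x)$ in conformal time is causal from either spacetime to the other.

Conversely, suppose that they are isocausal. A causal mapping pulls a slice back to a spacelike Cauchy hypersurface, which projects diffeomorphically onto the fibre. So $S$ and $S'$ are diffeomorphic. By \cite[proposition 5.8]{GS}, there is no causal mapping if an end of the conformal time interval is infinite in the source and finite in the target. So the types agree.

If the lifetimes are finite, rescale so that $L=L'=1$. The slabs are conformal by theorem \ref{t-rigid}, and the fibres have equal diameters by theorem \ref{t-ratio}. If both fibres are circles or both are round spheres, they are therefore isometric. Otherwise proposition \ref{p-conf} applies to one of them.
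\end{proof}

\begin{theorem}\label{t-stab}
The causal structure of a spatially closed GRW spacetime is $C^0$-stable if $L=\infty$. If $L<\infty$, it is not $C^r$-stable for any $r=0,1,\dots,\infty$, even under compactly supported changes of the warping function.
\end{theorem}

\begin{proof}
If $L=\infty$ we argue as in \cite[proposition 5.7]{GS}. The metrics whose cones lie strictly between those of the warping functions $2f$ and $f/2$ form a $C^0$ neighbourhood. The two bounding metrics are isocausal to the given one, hence so are all the metrics between them.

If $L<\infty$, replace $f$ by $f+\eps\varphi$, where $\varphi\geq0$ is smooth, non-zero and compactly supported. The new metrics tend to the old one in every Whitney topology as $\eps\to0^+$. They have the same fibre and a smaller lifetime, so they are not isocausal to it, by theorem \ref{t-ratio}.
\end{proof}

\begin{example}
De Sitter spacetime is conformal to $V_\pi(\SSS^{m})$. By theorem \ref{t-rigid}, every perturbation of its metric which is not conformally flat changes its causal structure. This is the opposite of the behaviour of Minkowski spacetime \cite[theorem 2.2]{GS}.
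\end{example}

\begin{example}
The closed four-dimensional Friedmann universe with no cosmological constant and pressure equal to $w$ times the density, $w>-1/3$, has fibre $\SSS^3$ and lifetime $2\pi/(1+3w)$. These spacetimes form a strictly ordered continuum of causal structures. Only the radiation universe, $w=1/3$, is isocausal to de Sitter spacetime.
\end{example}

\begin{remark}
Neither the finite lifetime nor the compactness of the fibre can be dropped from theorem \ref{t-rigid}. The maps $(t,x)\mapsto(2t,x)$ on $\R\times S$ or on a half of it, and $(t,x)\mapsto(t,x/2)$ on $\IL\times\R^m$, are causal but not conformal. The de Sitter boosts show that round spheres must be excluded in proposition \ref{p-conf}. We have not determined the one-sided relation $\prec$ between slabs with non-homothetic fibres; for it, theorem \ref{t-ratio} gives only a necessary condition.
\end{remark}

\begin{remark}
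The sufficient condition for causal mappings in \cite[theorem 5.1]{GS} is not used above. It has to be read with the slice metrics compared at the times related by the mapping. A comparison at equal times alone would contradict theorem \ref{t-ratio}, as well as \cite[theorem 5.3]{GS}.
\end{remark}

\end{document}
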